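\documentclass{amsart}
\usepackage[utf8]{inputenc}
\usepackage{amsthm,amsmath,amssymb,amsfonts}
\usepackage[colorlinks=true, linkcolor=blue, citecolor=blue]{hyperref}

\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\sA}{\mathcal{A}}
\newcommand{\sE}{\mathcal{E}}
\newcommand{\sF}{\mathcal{F}}
\newcommand{\sG}{\mathcal{G}}
\newcommand{\sL}{\mathcal{L}}
\newcommand{\sO}{\mathcal{O}}
\newcommand{\sU}{\mathcal{U}}
\newcommand{\K}{\mathbb{K}}
\newcommand{\HH}{\mathbb{H}}
\newcommand{\mm}{\mathfrak{m}}
\newcommand{\Tot}{\operatorname{Tot}}
\newcommand{\Gr}{\operatorname{Gr}}
\newcommand{\Id}{\operatorname{Id}}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\At}{\operatorname{At}}
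\newcommand{\END}{\mathcal{E}nd}

\title{Semiregularity maps for Lie pairs via Jouanolou's trick}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of the theorem of Bandiera, Lepri and Manetti on
semiregularity maps and obstructions for locally free modules over a Lie
algebroid. Jouanolou's trick reduces the statement to affine schemes, where
it follows from the transgression formula for two connections on a vector
bundle.
\end{abstract}

\maketitle

\section{Introduction}

Let $X$ be a smooth separated scheme of finite type over a field $\K$ of
characteristic $0$, let $\sA\subset\sL$ be Lie algebroids on $X$ with
$\sL/\sA$ locally free, and let $\sE$ be a locally free $\sA$-module.
In \cite{BLM}, Bandiera, Lepri and Manetti attach to these data the
semiregularity maps
\[ \tau_k\colon \HH^2(\sA;\END(\sE))\to
\HH^{2+k}\Big(\sA;{\bigwedge}^k(\sL/\sA)^\vee\Big),\qquad
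\tau_k(\xi)=\frac{1}{k!}\Tr(\At_{\sL/\sA}(\sE)^k\xi).\]
Their main result \cite[Thm.~8.2]{BLM} says that, if $\xi$ is an obstruction
to deforming $\sE$, then $\tau_k(\xi)$ becomes zero in the hypercohomology of
$\Omega^*(\sL)/\sG_{k+1}$, where $\sG_\bullet$ is the Leray filtration. Hence
$\tau_k(\xi)=0$ when the Leray spectral sequence degenerates at $E_1$.

For the pair $(\Theta_X,0)$ the maps $\tau_k$ are due to Buchweitz and Flenner
\cite{BF} who, extending work of Bloch \cite{Bloch}, dealt with curvilinear
obstructions. Arbitrary obstructions were treated by Pridham \cite{Pri}, with
derived geometry and cyclic homology, and in \cite{ChS}, where the
semiregularity maps of a curved DG-algebra are lifted to $L_\infty$ morphisms.
For general Lie pairs the only proof we know is that of \cite{BLM}. It
describes deformations by Hinich's descent theorem, develops simplicial
connections in order to make a Thom--Whitney totalisation into a curved
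DG-algebra, and then applies the $L_\infty$ lifting theorem of \cite{ChS}.

The aim of this paper is to prove the same theorem without any of these three
steps. The argument consists of two observations.
\begin{enumerate}
\item \emph{One may assume that $X$ is affine.} There is a bundle of affine
spaces $Y\to X$ with $Y$ affine. The Lie pair and the module pull back to $Y$,
and the hypercohomology of $\Omega^*(\sL)/\sG_{k+1}$ does not change.
\item \emph{On an affine scheme an obstruction is a curvature.} It is
represented by the restriction to $\sA$ of the curvature $F$ of an
$\sL$-connection with coefficients in an Artin ring. Modulo $\sG_{k+1}$, the
form $\Tr(F^{k+1})/(k+1)!$ represents its image under $\tau_k$, and is exact
by transgression.
\end{enumerate}
The proof is made of Lemmas~\ref{lem.trace}, \ref{lem.jouanolou}
and~\ref{lem.poincare}, which are put together in Theorem~\ref{thm.main}.
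Section~\ref{sec.classes} recalls the definitions needed for the statement.
The $L_\infty$ lifting is not part of that statement, and we do not reprove it.

The ingredients are classical. The transgression formula goes back to Chern
and Weil, see \cite{CS}. Its use for semiregularity comes from \cite{ChS},
which is the closest precedent for (2): there it is applied in a convolution
algebra, to a curvature lying in a given ideal, whereas we apply it to a single
connection whose curvature lies in the ideal up to the obstruction. The link
between $\tau_k$ and the $(k+1)$th Chern character is the guiding idea of
\cite{Bloch,BF,Pri}. The scheme $Y$ is due to Jouanolou \cite{Jou} and Thomason
\cite[Prop.~4.4]{Wei}, and its relative forms serve as an algebraic Dolbeault
complex in \cite{BD,FHK}. Inverse images of Lie algebroids were introduced in
\cite{HM}. We describe them by a tensor product that also appears in
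\cite{CVdB}, and Lemma~\ref{lem.poincare} is an easy algebraic analogue of an
invariance theorem of Crainic \cite{Cra}.

\subsection{Notation}
The field $\K$ and the scheme $X$ are as above. Locally free sheaves have
finite rank and $\END(\sE)$ is the sheaf of $\sO_X$-linear endomorphisms.
Brackets of operators are graded commutators. We denote by $B$ an Artin local
$\K$-algebra with residue field $\K$ and maximal ideal $\mm$, and by
$J\subset\mm$ an ideal with $\mm J=0$, so that $B\to B/J$ is an arbitrary small
extension. Tensor products with $B$, $\mm$ and $J$ are over $\K$, and maps are
extended to them linearly without change of name.

The hypercohomology of a bounded complex with quasi-coherent terms and
$\K$-linear differential $d$ is computed by the \v{C}ech complex of any affine
open cover, with differential $\delta+(-1)^pd$ in \v{C}ech degree $p$. On an
affine scheme it is computed by global sections.

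\bigskip
\section{Connections and transgression}\label{sec.connections}

A Lie algebroid is a locally free sheaf $\sL$ with a $\K$-bilinear Lie bracket
and an $\sO_X$-linear, bracket preserving map $a\colon\sL\to\Theta_X$ such that
$[l,fm]=a(l)(f)m+f[l,m]$. Equivalently \cite{Vai}, it is given by a
differential $d_\sL$ making $\Omega^*(\sL)=\bigwedge^*\sL^\vee$ a sheaf of
DG-algebras over $\K$. The two descriptions are related by
\begin{equation}\label{eq.deRham}
d_\sL f(l)=a(l)f,\qquad
d_\sL\omega(l,m)=a(l)\omega(m)-a(m)\omega(l)-\omega([l,m]),
\end{equation}
for $f\in\sO_X$ and $\omega\in\sL^\vee$. We put
$\Omega^*(\sL,\sF)=\Omega^*(\sL)\otimes\sF$.

An \emph{$\sL$-connection} on a locally free sheaf $\sE$ is a $\K$-linear
operator $D$ of degree $1$ on $\Omega^*(\sL,\sE)$ satisfying the Leibniz rule
with respect to $d_\sL$. Its curvature $D^2$ is a section of
$\Omega^2(\sL,\END(\sE))$, and $(\sE,D)$ is an \emph{$\sL$-module} if $D^2=0$.
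In that case $\HH^*(\sL;\sE)$ is the hypercohomology of
$(\Omega^*(\sL,\sE),D)$. The trace
$\Tr\colon\Omega^*(\sL,\END(\sE))\to\Omega^*(\sL)$ vanishes on commutators.
Since in a local frame any connection $D$ is $d_\sL$ plus a matrix of
$1$-forms, we have
\begin{equation}\label{eq.trace}
\Tr[D,\alpha]=d_\sL\Tr\alpha,\qquad \alpha\in\Omega^*(\sL,\END(\sE)).
\end{equation}

From now on $(\sL,\sA)$ is a \emph{Lie pair}, that is, $\sA\subset\sL$ is a Lie
subalgebroid with $\sL/\sA$ locally free, and $(\sE,\nabla)$ is a locally free
$\sA$-module. Let $\varrho\colon\Omega^*(\sL)\to\Omega^*(\sA)$ be the
restriction map, which is surjective. The \emph{Leray filtration} is the finite
filtration of $\Omega^*(\sL)$ by the DG-ideals $\sG_p=(\ker\varrho)^p$, and the
\emph{Leray spectral sequence} is its hypercohomology spectral sequence. For
forms with coefficients in $\END(\sE)$ or in $B$, congruence modulo $\sG_p$
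refers to the ideal generated by $\sG_p$.

On an affine open set, $\nabla$ extends to an $\sL$-connection. Indeed, there
$\sE$ is a direct summand of a free sheaf and so has an $\sL$-connection $D_0$;
it suffices to add to $D_0$ a lifting of the form $\nabla-D_0|_{\sA}$.
The curvature of an extension, and the difference of two extensions, are zero
modulo $\sG_1$.

\begin{lemma}\label{lem.trace}
Let $D$ be an $\sL$-connection extending $\nabla$, with curvature $R$. Suppose
that
\[ x\in\Gamma(X,\Omega^1(\sL,\END(\sE)))\otimes\mm,\qquad
h\in\Gamma(X,\Omega^2(\sL,\END(\sE)))\otimes J\]
satisfy $(D+x)^2\equiv h \pmod{\sG_1}$, and put $R_t=(D+tx)^2$. Then for every
$k\ge0$
\[ \Tr(R^kh)\equiv d_\sL\int_0^1\Tr(R_t^kx)\,dt\pmod{\sG_{k+1}}.\]
\end{lemma}

\begin{proof}
The polynomial $R_t$ commutes with $D+tx$ and has derivative $[D+tx,x]$. By
\eqref{eq.trace}, the derivative of $\Tr(R_t^{k+1})$ is therefore
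$(k+1)\,d_\sL\Tr(R_t^kx)$. Writing $F=R_1$, we get the transgression formula
\begin{equation}\label{eq.transgression}
\Tr(F^{k+1})-\Tr(R^{k+1})=(k+1)\,d_\sL\int_0^1\Tr(R_t^kx)\,dt.
\end{equation}
Now expand $(F-h)^{k+1}$ and use $\mm J=0$. The monomials containing $h$ at
least twice vanish. In those containing $h$ once we may replace $F$ by $R$,
because $F-R$ has coefficients in $\mm$. Thus
\begin{equation}\label{eq.expansion}
\Tr(F^{k+1})-\Tr((F-h)^{k+1})=(k+1)\Tr(R^kh).
\end{equation}
Both $R$ and $F-h$ vanish modulo $\sG_1$, so the left-hand sides of
\eqref{eq.transgression} and \eqref{eq.expansion} agree modulo $\sG_{k+1}$.
\end{proof}

\bigskip
\section{Atiyah classes and obstruction classes}\label{sec.classes}

In this section we write down the usual \v{C}ech cocycles for the classes
involved. The simplicial representatives used in \cite{BLM} are discussed in
Remark~\ref{rem.comparison}.

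Put $\Gr^p=\sG_p/\sG_{p+1}$. For a local extension $D$ of $\nabla$, the
operator $[D,-]$ induces a derivation of $\bigoplus_p\Gr^p\otimes\END(\sE)$.
It is independent of $D$ and has square zero, since differences and curvatures
of extensions vanish modulo $\sG_1$. Multiplication of forms gives isomorphisms
\begin{equation}\label{eq.graded}
\Omega^{*-p}\Big(\sA,{\bigwedge}^p(\sL/\sA)^\vee\otimes\END(\sE)\Big)
\cong\Gr^p\otimes\END(\sE),
\end{equation}
and similarly without the factor $\END(\sE)$. These respect differentials when
$\sL/\sA$ carries the Bott connection, the one induced by the bracket. By the
Leibniz rule it is enough to check this for $p=0$, where it is clear, and on
sections $\omega$ of $(\sL/\sA)^\vee$. For these, \eqref{eq.deRham} gives
$d_\sL\omega(b,l)=a(b)\omega(l)-\omega([b,l])$ for $b\in\sA$, $l\in\sL$, which
is the formula for the dual Bott connection.

Choose an affine open cover $\sU=\{U_i\}$ and extensions $D_i$ of $\nabla$ on
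$U_i$. We have $[D_i,D_i^2]=0$ and
$D_j^2-D_i^2\equiv[D_i,D_j-D_i]\pmod{\sG_2}$, so that
\begin{equation}\label{eq.atiyah}
(D_i^2,\;D_j-D_i)
\end{equation}
is a \v{C}ech $2$-cocycle of $\Gr^1\otimes\END(\sE)$. Replacing $D_i$ with
$D_i+u_i$ adds the coboundary of $(u_i)$.

\begin{definition}[\cite{BLM}, cf.~\cite{CSX}]\label{def.semireg}
The \emph{Atiyah class}
$\At_{\sL/\sA}(\sE)\in\HH^2(X,\Gr^1\otimes\END(\sE))$ is the class of
\eqref{eq.atiyah}. The $k$th \emph{semiregularity map} is
\[ \tau_k\colon\HH^2(\sA;\END(\sE))\to\HH^{2+2k}(X,\Gr^k),\qquad
\tau_k(\xi)=\frac1{k!}\Tr(\At_{\sL/\sA}(\sE)^k\xi),\]
where the products are cup products. By \eqref{eq.graded} its target is
$\HH^{2+k}(\sA;\bigwedge^k(\sL/\sA)^\vee)$. We denote by $i_k$ the map induced
in hypercohomology by $\Gr^k\subset\Omega^*(\sL)/\sG_{k+1}$.
\end{definition}

A \emph{deformation} of $(\sE,\nabla)$ over $B/J$ is a locally free
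$\sO_X\otimes_\K B/J$-module with a flat $B/J$-linear $\sA$-connection, together
with an identification of its reduction modulo $\mm$ with $(\sE,\nabla)$. On
each affine set $U_i$ the underlying deformation of $\sE$ is trivial. Choose
trivialisations, and lift the resulting local connections and transition
functions arbitrarily to $B$:
\[ \nabla_i\in\nabla+\Gamma(U_i,\Omega^1(\sA,\END(\sE)))\otimes\mm,\qquad
g_{ij}\in\Id+\Gamma(U_{ij},\END(\sE))\otimes\mm.\]
Their failure to define a deformation over $B$ is measured by
\begin{equation}\label{eq.obstruction}
c_i=\nabla_i^2,\qquad c_{ij}=g_{ij}\nabla_jg_{ij}^{-1}-\nabla_i,\qquad
c_{ijl}=g_{ij}g_{jl}g_{il}^{-1}-\Id.
\end{equation}
These have coefficients in $J$, and form a \v{C}ech $2$-cocycle of
$\Omega^*(\sA,\END(\sE))\otimes J$. In fact, since $\mm J=0$, the relations
\begin{gather*}
[\nabla,c_i]=0,\qquad c_j-c_i=[\nabla,c_{ij}],\\
c_{jl}-c_{il}+c_{ij}=-[\nabla,c_{ijl}],\qquad
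c_{ijl}+c_{ilm}=c_{jlm}+c_{ijm}
\end{gather*}
follow respectively from $[\nabla_i,\nabla_i^2]=0$, from squaring
$g_{ij}\nabla_jg_{ij}^{-1}$, from conjugating $\nabla_l$ by
$g_{ij}g_{jl}=(\Id+c_{ijl})g_{il}$, and from associativity of
$g_{ij}g_{jl}g_{lm}$.

Other liftings have the form $\nabla_i+u_i$, $g_{ij}+v_{ij}$, with $u_i,v_{ij}$
having coefficients in $J$, and they change the cocycle by the coboundary of
$(u_i,v_{ij})$. A change of trivialisations lifts to $B$ and conjugates the
cocycle by automorphisms congruent to $\Id$ modulo $\mm$, which has no effect.
Hence the class of the cocycle is well defined, and it is zero exactly when the
deformation lifts to $B$.

\begin{definition}\label{def.obstruction}
An \emph{obstruction} for $(\sE,\nabla)$ is a class
$\xi\in\HH^2(\sA;\END(\sE))\otimes J$ given by \eqref{eq.obstruction} for some
small extension $B\to B/J$ and some deformation over $B/J$. A linear map on
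$\HH^2(\sA;\END(\sE))$ \emph{annihilates obstructions} if it sends every such
$\xi$ to zero.
\end{definition}

Both \eqref{eq.atiyah} and \eqref{eq.obstruction} are compatible with
refinements, so their classes do not depend on $\sU$.

\begin{example}\label{ex.affine}
If $X$ is affine we may take $\sU=\{X\}$. The Atiyah class is then represented
by the curvature of a global extension of $\nabla$. The obstructions are the
classes of the forms $(\nabla+y)^2$, where
$y\in\Gamma(X,\Omega^1(\sA,\END(\sE)))\otimes\mm$ is such that $(\nabla+y)^2$
has coefficients in $J$.
\end{example}

\bigskip
\section{Inverse images of Lie pairs}\label{sec.inverse}

\begin{lemma}[Jouanolou, Thomason]\label{lem.jouanolou}
There are an affine scheme $Y$ and a morphism $\pi\colon Y\to X$ which, Zariski
locally on $X$, is a projection $U\times\mathbb{A}^n\to U$.
\end{lemma}

\begin{proof}
We recall the standard construction. We may assume $X$ connected; cover it by
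nonempty affine open sets $U_0,\ldots,U_n$. Since $X$ is separated, every
component of $X\setminus U_i$ has codimension one \cite[21.12.7]{EGA}. Since
$X$ is smooth, $X\setminus U_i$ is then the zero set of a section $s_i$ of a
line bundle $N_i$. Let $Y$ be the subscheme of the total space of
$\bigoplus_iN_i^\vee$ defined by $\sum_it_i=1$, where
$t_i(v_0,\ldots,v_n)=\langle v_i,s_i\rangle$. Over $U_i$ this equation can be
solved for $v_i$, so the projection $\pi$ has the required local form. In
particular $\pi^{-1}(U_i)$ is affine. The open set $\{t_i\ne0\}\subset Y$ is
contained in $\pi^{-1}(U_i)$, hence it is affine too. As the functions $t_i$
generate the unit ideal, $Y$ is affine \cite[Ex.~II.2.17]{Har}.
\end{proof}

Fix such a morphism $\pi$; the scheme $Y$ is again smooth of finite type. The
transpose of the anchor is a morphism of DG-algebras
$\Omega_X^*\to\Omega^*(\sL)$, and we define a sheaf of DG-algebras on $Y$ by
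\[ \Omega^*(\sL_Y)=\pi^{-1}\Omega^*(\sL)\otimes_{\pi^{-1}\Omega^*_X}\Omega^*_Y.\]
Let $U\subset X$ be affine with $\pi^{-1}(U)=U\times\mathbb{A}^n$, and let
$z_1,\ldots,z_n$ be the coordinates of $\mathbb{A}^n$. Over $U$, the sheaf
$\Omega^*(\sL_Y)$ is the exterior algebra of
$\pi^*\sL^\vee\oplus\bigoplus_i\sO_Y\,dz_i$, and
\begin{equation}\label{eq.product}
\Gamma(\pi^{-1}(U),\Omega^*(\sL_Y))=\Gamma(U,\Omega^*(\sL))\otimes_\K P
\end{equation}
as DG-algebras, where $P=\K[z_1,\ldots,z_n,dz_1,\ldots,dz_n]$ is the de Rham
algebra of $\mathbb{A}^n$. In particular $\Omega^*(\sL_Y)$ is indeed the de Rham
algebra of a Lie algebroid $\sL_Y$ on $Y$.

Define $\sA_Y$ in the same way. The map $\varrho$ induces a surjection
$\Omega^*(\sL_Y)\to\Omega^*(\sA_Y)$, equal to $\varrho\otimes\Id_P$ in
\eqref{eq.product}. So $(\sL_Y,\sA_Y)$ is a Lie pair, and its Leray filtration
satisfies
\begin{equation}\label{eq.productG}
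\Gamma(\pi^{-1}(U),\sG_{p,Y})=\Gamma(U,\sG_p)\otimes_\K P.
\end{equation}
We write $\pi^*\colon\pi^{-1}\Omega^*(\sL)\to\Omega^*(\sL_Y)$ for the natural
morphism of filtered DG-algebras.

\begin{example}
The pair $(\Theta_X,0)$ gives $(\Theta_Y,\Theta_{Y/X})$. Thus, even for the maps
of Buchweitz and Flenner, the reduction to the affine case requires the
generality of Lie pairs.
\end{example}

An $\sL$-connection $D$ on $\sE$ induces an $\sL_Y$-connection on
$\sE_Y=\pi^*\sE$ by the rule
\[ f\otimes e\mapsto d_{\sL_Y}f\otimes e+f\,\pi^*(De),\qquad
f\in\sO_Y,\ e\in\sE,\]
and its curvature is $\pi^*(D^2)$. The same applies to $\sA$-connections, so
$\sE_Y$ is an $\sA_Y$-module, with connection $\nabla_Y$.

\begin{lemma}\label{lem.poincare}
In the above situation:
\begin{enumerate}
\item $\pi^*$ sends obstructions for $\sE$ to obstructions for $\sE_Y$, and
$\pi^*i_k\tau_k=i_k\tau_k\pi^*$;
\item $\pi^*\colon\HH^*(X,\Omega^*(\sL)/\sG_{k+1})\to
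\HH^*(Y,\Omega^*(\sL_Y)/\sG_{k+1,Y})$ is an isomorphism.
\end{enumerate}
\end{lemma}

\begin{proof}
Pull back $D_i$, $\nabla_i$ and $g_{ij}$ to the affine cover $\pi^{-1}\sU$. The
cocycles \eqref{eq.atiyah} and \eqref{eq.obstruction} of the new data are the
pull-backs of the old ones. Since $\pi^*$ commutes with products, traces and
$i_k$, this proves (1).

By \eqref{eq.product} and \eqref{eq.productG}, over an affine open set on which
$\pi$ is trivial, the morphism of complexes in (2) is the inclusion
$M\to M\otimes_\K P$, with $M=\Gamma(U,\Omega^*(\sL)/\sG_{k+1})$. This is a
quasi-isomorphism, because $H^*(P)=\K$ in characteristic $0$. Choose $\sU$ made
of such open sets. Their finite intersections are of the same kind, so $\pi^*$
is a quasi-isomorphism between the \v{C}ech complexes of $\sU$ and
$\pi^{-1}\sU$.
\end{proof}

\bigskip
\section{Annihilation of obstructions}

\begin{theorem}[{\cite[Thm.~8.2]{BLM}}]\label{thm.main}
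Let $X$ be smooth, separated and of finite type over a field of characteristic
$0$. For every Lie pair $(\sL,\sA)$ on $X$, every locally free $\sA$-module
$(\sE,\nabla)$ and every $k\ge0$, the map
\[ i_k\tau_k\colon\HH^2(\sA;\END(\sE))\to
\HH^{2+2k}\left(X,\frac{\Omega^*(\sL)}{\sG_{k+1}}\right)\]
annihilates all obstructions for $(\sE,\nabla)$. The same is true of $\tau_k$
when the Leray spectral sequence degenerates at $E_1$.
\end{theorem}

\begin{proof}
Let $\xi$ be an obstruction. By Lemma~\ref{lem.poincare}, $\pi^*\xi$ is an
obstruction on $Y$, and $i_k\tau_k(\xi)=0$ if and only if
$i_k\tau_k(\pi^*\xi)=0$. We may therefore assume that $X$ is affine.

As in Example~\ref{ex.affine}, extend $\nabla$ to an $\sL$-connection $D$, with
curvature $R$, and represent $\xi$ by $(\nabla+y)^2$. Since $\varrho$ is
surjective on global sections, there are $x$ with coefficients in $\mm$ and $h$
with coefficients in $J$ such that
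\[ \varrho(x)=y,\qquad \varrho(h)=(\nabla+y)^2.\]
Then $(D+x)^2\equiv h\pmod{\sG_1}$, and $i_k\tau_k(\xi)$ is represented by
$\Tr(R^kh)/k!$. By Lemma~\ref{lem.trace} this is a coboundary in
$\Gamma(X,\Omega^*(\sL)/\sG_{k+1})\otimes B$. Applying a $\K$-linear projection
of $B$ onto $J$, we see that it is a coboundary in
$\Gamma(X,\Omega^*(\sL)/\sG_{k+1})\otimes J$. Hence $i_k\tau_k(\xi)=0$.

For the last assertion let $X$ be arbitrary again, and let $(C_p,d)$ be the
\v{C}ech complex of $\sG_p$. Degeneration at $E_1$ is equivalent to
$dC_0\cap C_p=dC_p$ for all $p$ \cite[1.3.2]{Del}. It implies
$C_k\cap(dC_0+C_{k+1})=dC_k+C_{k+1}$, so that $i_k$ is injective.
\end{proof}

\begin{remark}\label{rem.comparison}
In \cite{BLM} the Atiyah class and the obstructions are represented in the
Thom--Whitney totalisation $\Tot(\sU,-)$, whose cohomology is identified with
\v{C}ech hypercohomology by integration over simplices. We check that
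Theorem~\ref{thm.main} also holds with those definitions.

A simplicial extension of $\nabla$ consists of extensions $D(t)$ on each
$U_{i_0\cdots i_n}$, depending polynomially on a point $t$ of the $n$-simplex
and compatible with faces. The Atiyah class of \cite{BLM} is the class of
$D(t)^2+d_tD(t)$, where $d_t$ is the de Rham differential of the simplex. If
$D_i$ are the values at the vertices, the integrals of this form are $D_i^2$ on
vertices, $D_j-D_i$ on edges and $0$ on higher simplices. This is the cocycle
\eqref{eq.atiyah}, so the maps $\tau_k$ are the same. (Other sign conventions
in \eqref{eq.graded} change them at most by a sign.)

The obstructions of \cite{BLM} are those of the DG-Lie algebra
$T=\Tot(\sU,\Omega^*(\sA,\END(\sE)))$. They are the classes $\xi$ of the
elements $dw+\frac12[w,w]$, where $w\in T^1\otimes\mm$ solves the
Maurer--Cartan equation modulo $J$. Such a class is natural for morphisms of
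DG-Lie algebras and depends only on the gauge class of $w$ modulo $J$. Consider
the morphisms
\[ T\xrightarrow{\ \pi^*\ }\Tot(\pi^{-1}\sU,\Omega^*(\sA_Y,\END(\sE_Y)))
\longleftarrow\Gamma(Y,\Omega^*(\sA_Y,\END(\sE_Y))).\]
The second is a quasi-isomorphism because $Y$ is affine. A quasi-isomorphism of
non-negatively graded DG-Lie algebras induces a bijection on gauge classes of
Maurer--Cartan elements over $B/J$ \cite[Thm.~2.4]{GM}. Hence $\pi^*\xi$ is
represented by a form $(\nabla_Y+y)^2$ as in Example~\ref{ex.affine}, that is,
it is an obstruction for $\sE_Y$ in the sense of
Definition~\ref{def.obstruction}. This is the only property of $\xi$ used in
the proof of Theorem~\ref{thm.main}.
\end{remark}

\end{document}
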